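# Injective spaces over an arbitrary quantale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutierres and Hofmann proved that the injective $T_0$ approach spaces are the continuous lattices equipped with an action of $[0,\infty]$. We determine the separated injective $V$-valued topological spaces for every unital quantale $V$. For completely distributive or finite $V$, their theorem holds word for word, even if the multiplication is discontinuous or noncommutative. For general $V$ it fails, and we give the correct replacement. For all integral quantales and all coframe quantales we decide when there are enough injectives. We also determine all continuous t-norms for which the enriched form of Scott's theorem holds, removing a hypothesis from a theorem of Yu and Zhang.

## 1. Introduction

### Setting

Let $V$ be a unital quantale with unit $k\ne\bot$, not necessarily commutative. It is *integral* if $k=\top$. A *$V$-space* (a $V$-valued topological space in [LT]) is a set $X$ with a map $c:2^X\times X\to V$ such that

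- (R) $k\le c(A,x)$ if $x\in A$;
- (T) if $u\le c(A,y)$ for all $y\in B$, then $u\,c(B,x)\le c(A,x)$;
- (A) $c(-,x)$ preserves finite joins, including the empty join.

A map $f$ is *continuous* if $c(A,x)\le c(fA,fx)$. For $V=2$ we get topological spaces, and for $V=([0,\infty],\ge,+)$ approach spaces. The quantale of distance distribution functions gives probabilistic approach spaces.

Put $d(x,y)=c(\{x\},y)$, and write $x\le y$ if $k\le d(x,y)$. As in [GH], this is the dual of the specialisation order. The space $X$ is *separated* if $\le$ is antisymmetric. It is *injective* if every continuous map into $X$ from a subspace of a $V$-space $Z$ extends continuously to $Z$. Let $\mathrm{Inj}(V)$ be the category of separated injective $V$-spaces and continuous maps having a continuous right adjoint.

*Filtered* means nonempty and down-directed. In a complete lattice, write $y\succ x$ if every filtered $D$ with $\bigwedge D\le x$ has an element below $y$. The lattice is *op-continuous* if $x=\bigwedge\{y:y\succ x\}$ for all $x$, that is, if its dual is continuous. It is *join-continuous* if binary joins distribute over filtered meets.

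A *module* is a complete lattice $X$ with a unital associative right action $(x,u)\mapsto xu$ of $V$ that preserves joins in each variable. Morphisms of op-continuous modules are required to preserve joins, filtered meets and the action. Let $\mathrm{Act}(V)$ be the category of op-continuous modules whose action also preserves filtered meets in each variable.

### Previous results

- Scott [Sc] identified the injective $T_0$ spaces with the continuous lattices.
- The main theorem of Gutierres and Hofmann [GH] is $\mathrm{Inj}([0,\infty])\simeq\mathrm{Act}([0,\infty])$.
- Hofmann [Ho] characterised injectivity as cocompleteness for strict topological theories. In the ultrafilter case, these require a commutative quantale whose multiplication is continuous for a suitable compact Hausdorff topology.
- Yu and Zhang [YZ], extending Li and Zhang [LiZ], treated $V=[0,1]$ with a continuous t-norm. They proved that every separated injective space is a continuous $[0,1]$-lattice with its Scott structure. Under their condition (S), which forbids Łukasiewicz summands $[p,q]$ with $p>0$, they proved that the converse holds exactly for t-norms isomorphic to the Łukasiewicz t-norm.

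### New results

For a family $(x_i)_{i\in I}$ in a complete lattice and an ultrafilter $\mathfrak u$ on $I$, put
$$\limsup x_i=\bigwedge_{B\in\mathfrak u}\bigvee_{i\in B}x_i,\qquad \liminf x_i=\bigvee_{B\in\mathfrak u}\bigwedge_{i\in B}x_i .$$
Conditions involving these limits are imposed for all families and all ultrafilters.

In a module, define $d$ by $u\le d(x,y)\iff xu\le y$, and put $d(A,y)=\bigvee_{a\in A}d(a,y)$. In an op-continuous module, put
$$\sigma(A,x)=\bigwedge_{y\succ x}d(A,y).$$
Call the module *additive* if every $\sigma(-,x)$ preserves binary joins. This is automatic when $V$ is join-continuous, because $\{y:y\succ x\}$ is filtered.

A *test* consists of a family $(u_i)_{i\in I}$ in $V$, a map $\nu:2^I\to V$ preserving finite joins, and an element $\lambda\in V$, such that for all $B\subseteq I$
$$\Big(\bigwedge_{i\in B}u_i\Big)\nu(B)\le\lambda,\qquad \Big(\bigwedge_{i\in B}(k\vee u_i)\Big)\nu(B)\le\lambda\vee\nu(B).$$
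An op-continuous module is *admissible* if it satisfies

- (J) $\limsup(x_iu_i)=\limsup(xu_i)$, where $x=\limsup x_i$;
- (I) $\bigwedge_{B\in\mathfrak u}x\,(\bigvee_{i\in B}u_i)\,\nu(B)\le x\lambda$ for every $x$, every test and every ultrafilter $\mathfrak u$ on $I$.

**Theorem 1.** *For every unital quantale $V$, the assignment $X\mapsto(X,\sigma)$ is an isomorphism from the category of additive admissible modules onto $\mathrm{Inj}(V)$.*

Under a mild hypothesis, admissibility reduces to one identity. Call an op-continuous module *tame* if
$$\limsup(x_iu_i)=(\limsup x_i)(\liminf u_i).\tag{$*$}$$
Call $V$ *order-compact* if $\liminf u_i=\limsup u_i$ always holds in $V$. Call $V$ a *tame quantale* if it is op-continuous and order-compact and its multiplication preserves filtered meets in each variable. The hypothesis is
$$\liminf(k\vee u_i)=k\vee\liminf u_i.\tag{K}$$
It holds if $V$ is integral, if $V$ is a coframe, or if $V$ is join-continuous and order-compact.

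**Theorem 2.** *Let $V$ satisfy (K).*

1. *A module is admissible if and only if it is tame.*
2. *There is a canonical tame quotient quantale $V^\flat$ of $V$ such that the tame $V$-modules are the objects of $\mathrm{Act}(V^\flat)$. If $V$ is join-continuous, then $\mathrm{Inj}(V)\cong\mathrm{Act}(V^\flat)\cong\mathrm{Inj}(V^\flat)$.*
3. *If $V$ is join-continuous and order-compact, then $\mathrm{Inj}(V)\cong\mathrm{Act}(V)$. This covers every completely distributive quantale and every finite quantale.*
4. *If the module $V$ belongs to $\mathrm{Act}(V)$, then Theorem 1 identifies $\mathrm{Inj}(V)$ with $\mathrm{Act}(V)$ if and only if $V$ is order-compact.*

The main theorem of [GH] is the case $V=[0,\infty]$ of part 3.

**Theorem 3.** *Let $V$ satisfy (K). Every separated $V$-space embeds in a separated injective one if and only if $V$ is a tame quantale.*

**Theorem 4.** *For a continuous t-norm, the following are equivalent.*

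1. *Every continuous $[0,1]$-lattice is the specialisation $[0,1]$-order of a separated injective space. (By [YZ], that space then carries the Scott structure.)*
2. *Every idempotent $p<1$ is the left endpoint of a Łukasiewicz summand. Equivalently, the t-norm is a well-ordered ordinal sum of Łukasiewicz t-norms, with no nontrivial interval of idempotents.*

Theorem 4 answers the main question of [YZ] for all continuous t-norms. It gives infinitely many new t-norms for which Scott's theorem holds.

The proof in [GH] relies on embedding each space in an injective presheaf space. By Theorem 3, no such embedding exists in general. We use small test spaces and an explicit extension formula instead. Section 7 gives applications and shows that neither additivity in Theorem 1 nor (K) in Theorem 2(1) can be omitted.

## 2. Modules

We use the following standard facts, dualised from [G, Chapters I–II].

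- In an op-continuous lattice, $\{y:y\succ x\}$ is filtered and $\succ$ interpolates. Such a lattice is join-continuous.
- Op-continuity passes to products, and to subsets closed under all joins and filtered meets.
- (Scott's theorem.) An injective $T_0$ space, ordered by $x\le y\iff y\in\overline{\{x\}}$, is an op-continuous lattice. In it, an ultrafilter $\mathfrak x$ converges to $x$ exactly when $\limsup\mathfrak x:=\bigwedge_{A\in\mathfrak x}\bigvee A\le x$.

For a filtered set $D$, let $\mathfrak u_D$ be an ultrafilter on $D$ containing all the sets $D\cap{\downarrow}a$ with $a\in D$. Along $\mathfrak u_D$, every monotone map $h$ satisfies
$$\limsup h(a)=\liminf h(a)=\bigwedge h(D).\tag{1}$$
If all maps $x\mapsto xu$ preserve filtered meets and $h:\mathfrak u\to V$ is monotone, then
$$\bigwedge_{B\in\mathfrak u}\Big(\bigvee_{i\in B}x_i\Big)h(B)=\bigwedge_{B\in\mathfrak u}(\limsup x_i)\,h(B).\tag{2}$$
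Indeed, both sides equal $\bigwedge_{B,C\in\mathfrak u}(\bigvee_{i\in C}x_i)h(B)$.

We write $[P]$ for $k$ if the statement $P$ is true, and for $\bot$ otherwise.

**Lemma 5.** *Let $X$ be an op-continuous module.*

(a) *If (J) holds, every map $x\mapsto xu$ preserves filtered meets. If $X$ is tame, then $X\in\mathrm{Act}(V)$.*

(b) *Tame implies admissible. Under (K), the converse holds.*

(c) *If $V$ is order-compact, then $X$ is tame if and only if $X\in\mathrm{Act}(V)$.*

*Proof.* (a) Apply (J) or $(*)$ along $\mathfrak u_D$, keeping one variable constant, and use (1).

(b) Let $X$ be tame. Both sides of (J) equal $x\liminf u_i$. Given a test, put $m=\bigwedge_{B\in\mathfrak u}\nu(B)$. By (a), the left side of (I) equals
$$(\limsup xu_i)\,m=x(\liminf u_i)\,m=\bigvee_{B\in\mathfrak u}x\Big(\bigwedge_{i\in B}u_i\Big)m\le x\lambda .$$

Conversely, let $X$ be admissible and assume (K). Then $\nu(B)=[B\in\mathfrak u]$ and $\lambda=\liminf u_i$ form a test with $(u_i)$. So (I) gives $\limsup(xu_i)\le x\liminf u_i$. The reverse inequality holds in every module. Together with (J), this is $(*)$.

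(c) One implication is in (a). Let $X\in\mathrm{Act}(V)$, and put $x=\limsup x_i$ and $u=\limsup u_i=\liminf u_i$. Then
$$\limsup(x_iu_i)\le\bigwedge_{B\in\mathfrak u}\Big(\bigvee_{i\in B}x_i\Big)\Big(\bigvee_{i\in B}u_i\Big)=xu.$$
For $B\in\mathfrak u$ and $v=\bigwedge_{i\in B}u_i$, we have $\limsup(x_iu_i)\ge\limsup(x_iv)=xv$. Taking the join over $B$ gives the reverse inequality. ∎

In particular, $V$ is a tame quantale exactly when it is a tame module over itself. Order-compactness is the case $x_i=k$ of $(*)$.

## 3. From modules to injective spaces

Let $Z$ be a $V$-space and $X$ an op-continuous module. Call a map $f:Z\to X$ *regular* if
$$\bigwedge_{B\in\mathfrak z}\Big(\bigvee fB\Big)\,c(B,z)\le f(z)$$
for all $z\in Z$ and all ultrafilters $\mathfrak z$ on $Z$.

**Lemma 6.**

(a) *Regular maps are closed under pointwise meets, finite pointwise joins, and precomposition with continuous maps.*

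(b) *If $f$ is regular and $y\succ f(z)$, then $Z$ has a finite partition into sets $B$ with $(\bigvee fB)\,c(B,z)\le y$.*

(c) *If $f$ is regular, then $c(A,z)\le\sigma(fA,fz)$.*

*Proof.* (a) Closure under meets follows from monotonicity. Closure under finite joins follows from join-continuity of $X$, since the meet over $\mathfrak z$ is filtered. If $h$ is continuous, $C\in h(\mathfrak z)$ and $B=h^{-1}C$, then
$$\Big(\bigvee fhB\Big)c(B,z)\le\Big(\bigvee fC\Big)c(C,hz).$$
This gives the last assertion.

(b) The sets $B$ satisfying the inequality form a family closed under subsets. Since $y\succ f(z)$, every ultrafilter contains a member of this family. So finitely many members cover $Z$, as otherwise some ultrafilter would contain all their complements. Refine this cover to a partition.

(c) Let $y\succ f(z)$ and take a partition as in (b). If a block $B$ contains some $a\in A$, then $f(a)\,c(A\cap B,z)\le y$, so $c(A\cap B,z)\le d(fA,y)$. By (A), $c(A,z)\le d(fA,y)$. ∎

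**Proposition 7.** *If $X$ is additive and admissible, then $(X,\sigma)$ is a separated injective $V$-space, and $\sigma(\{a\},x)=d(a,x)$.*

*Proof.* The last formula holds because $d(a,-)$ preserves meets, and it implies separation. Axiom (R) and $\sigma(\emptyset,x)=\bot$ are clear. The rest of (A) is additivity.

*Axiom (T).* Suppose $u\le\sigma(A,b)$ for all $b\in B$. Let $y\succ x$, and choose $y\succ y'\succ x$. Fix $b\in B$ and put $v=d(b,y')$. By Lemma 5(a),
$$\bigwedge_{b'\succ b}b'v=bv\le y',$$
so $b'v\le y$ for some $b'\succ b$. Thus $uv\le d(A,b')\,d(b',y)\le d(A,y)$. Taking the join over $b$ gives
$$u\,\sigma(B,x)\le u\,d(B,y')\le d(A,y).$$
Now take the meet over $y$.

*Continuous maps into $(X,\sigma)$ are the same as regular maps.* By Lemma 6(a) and (c), it suffices to show that the identity is regular. Let $\mathfrak x$ be an ultrafilter on $X$, let $y\succ x$, and put $u_b=d(b,y)$ for $b\in X$. By (2) and (J),
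$$\bigwedge_{B\in\mathfrak x}\Big(\bigvee B\Big)\sigma(B,x)\le\bigwedge_{B\in\mathfrak x}\Big(\bigvee B\Big)\Big(\bigvee_{b\in B}u_b\Big)=\limsup(bu_b)\le y .$$
Take the meet over $y$.

*For every $V$-space $Z$, $A\subseteq Z$ and $x\in X$, the map $x\,c(A,-):Z\to X$ is regular.* Fix $z\in Z$, and put
$$I=Z,\qquad u_i=c(A,i),\qquad \nu=c(-,z),\qquad \lambda=c(A,z).$$
The first test inequality is (T). For $i\in B$ we have $k\vee u_i\le c(A\cup B,i)$. Hence (T) and (A) give
$$\Big(\bigwedge_{i\in B}(k\vee u_i)\Big)\nu(B)\le c(A\cup B,z)=\lambda\vee\nu(B).$$
So this is a test, and (I) is precisely regularity at $z$.

*Injectivity.* Let $Y\subseteq Z$, and let $f:Y\to X$ be continuous. Define
$$g(z)=\bigwedge_{\mathcal P}\ \bigvee_{A\in\mathcal P}\Big(\bigvee fA\Big)\,c(A,z),$$
where $\mathcal P$ ranges over the finite partitions of $Y$. (A similar meet defines the finitely additive core in [LT].) By the previous paragraph and Lemma 6(a), $g$ is regular, hence continuous.

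Let $z\in Y$. In each partition, the block containing $z$ contributes at least $f(z)$, so $g(z)\ge f(z)$. Lemma 6(b), applied to $f$, gives $g(z)\le y$ for every $y\succ f(z)$. Thus $g$ extends $f$. ∎

## 4. From injective spaces to modules

**Lemma 8 (test spaces).** *Let $Z=S\sqcup T\sqcup\{\infty\}$. Let $\mu_t:2^S\to V$ for $t\in T$, $\lambda:2^S\to V$ and $\nu:2^T\to V$ preserve finite joins. Suppose that for all $A\subseteq S$ and $B\subseteq T$,*
$$\Big(\bigwedge_{t\in B}\mu_t(A)\Big)\nu(B)\le\lambda(A),\qquad\Big(\bigwedge_{t\in B}(k\vee\mu_t(A))\Big)\nu(B)\le\lambda(A)\vee\nu(B).\tag{3}$$
*Then $Z$ is a $V$-space with*
$$\begin{aligned}c(C,s)&=[s\in C] &&(s\in S),\\ c(C,t)&=[t\in C]\vee\mu_t(C\cap S)&&(t\in T),\\ c(C,\infty)&=[\infty\in C]\vee\lambda(C\cap S)\vee\nu(C\cap T).\end{aligned}$$

*Proof.* Only (T) needs checking. Suppose $u\le c(C,z')$ for all $z'\in D$. We show that $u$ times each term of $c(D,z)$ is below $c(C,z)$.

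For the term $[z\in D]$ this is the hypothesis.

For the terms $\mu_t(D\cap S)$ and $\lambda(D\cap S)$, we may assume $D\cap S\neq\emptyset$ and $u\ne\bot$. Then $u\le k$ and $D\cap S\subseteq C$, and the bound follows.

Finally, split $D\cap T$ into $B_1=(D\cap T)\setminus C$ and $B_2=D\cap T\cap C$. By (3),
$$u\,\nu(B_1)\le\lambda(C\cap S),\qquad u\,\nu(B_2)\le\lambda(C\cap S)\vee\nu(B_2).$$
Both are below $c(C,\infty)$. ∎

A map $f$ from the subspace $S\cup\{\infty\}$ to a $V$-space is continuous exactly when $\lambda(A)\le c(fA,f\infty)$ for all $A\subseteq S$. If $\nu(B)=[B\in\mathfrak w]$ for an ultrafilter $\mathfrak w$ on $T$, then (3) follows from this condition:
$$\text{for all }A\subseteq S\text{ and }B\in\mathfrak w\text{ there is }t\in B\text{ with }\mu_t(A)\le\lambda(A).\tag{4}$$

**Proposition 9.** *A separated injective $V$-space $(X,c)$ has a unique module structure inducing $d$. This module is additive and admissible, and $c=\sigma$.*

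*Proof.* **Step 1: the module structure.** This is the standard relation between injective $V$-categories and modules; see [PT, St].

On $V^X$, let $\hom(\varphi,\psi)$ be the largest $v$ with $\varphi(x)v\le\psi(x)$ for all $x$. Then $c(\mathcal A,\psi)=\bigvee_{\varphi\in\mathcal A}\hom(\varphi,\psi)$ makes $V^X$ a $V$-space. We have $\hom(d(-,x),d(-,z))=d(x,z)$, so the partial map $d(-,x)\mapsto x$ is well defined and continuous. Extend it to $r:V^X\to X$.

Given $x_j\in X$ and $u_j\in V$, put $\psi=\bigvee_jd(-,x_j)u_j$ and $s=r(\psi)$. Continuity of $r$ gives $u_j\le d(x_j,s)$ and $\hom(\psi,d(-,z))\le d(s,z)$. These give the two directions of
$$v\le d(s,z)\iff u_jv\le d(x_j,z)\ \text{ for all }j.$$
When all $u_j=k$, the point $s$ is the join of the $x_j$. For a single pair $(x,u)$, define $xu=s$. Then $xu\le z\iff u\le d(x,z)$, which determines the action uniquely. The displayed equivalence gives the module laws by comparing upper bounds.

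**Step 2: op-continuity.** For an ultrafilter $\mathfrak x$ on $X$, write $\mathfrak x\to x$ if $k\le c(A,x)$ for all $A\in\mathfrak x$. Let $\overline A$ be the set of limits of ultrafilters containing $A$. This operator is extensive and preserves finite unions.

It is also idempotent. Suppose $\overline A\in\mathfrak x$ and $\mathfrak x\to x$. For each $y\in\overline A$, choose $\mathfrak x_y\to y$ with $A\in\mathfrak x_y$. The ultrafilter
$$\{C:\{y\in\overline A:C\in\mathfrak x_y\}\in\mathfrak x\}$$
contains $A$, and it converges to $x$ by (T).

We obtain a $T_0$ topology whose ultrafilter convergence is $\to$ and whose order is $\le$. Regard a topological space as a $V$-space by putting $c(A,s)=[s\in\overline A]$. A map from it to $X$ is continuous as a map of $V$-spaces exactly when it is topologically continuous. Hence $X$ is an injective $T_0$ space. By Scott's theorem, $X$ is op-continuous and
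$$\mathfrak x\to x\iff\limsup\mathfrak x\le x.\tag{5}$$
In particular, if $D$ is filtered, then $k\le c(A,\bigwedge D)$ for all $A\in\mathfrak u_D$.

Below, $g$ always denotes a continuous extension to the test space of a map $f:S\cup\{\infty\}\to X$.

**Step 3: $x\mapsto xu$ preserves filtered meets.** Let $D$ be filtered, and let $S$ and $T$ be copies of $D$. Write $t_a$ for the copy of $a$ in $T$. Put
$$\mu_{t_a}(A)=[a\in A]u,\qquad\lambda(A)=[A\in\mathfrak u_D]u,\qquad\nu(B)=[B\in\mathfrak u_D].$$
Condition (4) holds: if $B\in\mathfrak u_D$, then either $B\subseteq A$ and $\lambda(A)=u$, or some $t\in B$ has $\mu_t(A)=\bot$.

Let $f$ be the inclusion on $S$, and put $f(\infty)=(\bigwedge D)u$. This map is continuous by Step 2 and (T). Continuity of $g$ gives $au\le g(t_a)$ and, by (5), $\limsup g(t_a)\le(\bigwedge D)u$. Hence $\bigwedge_{a\in D}au\le(\bigwedge D)u$.

**Step 4: if $u\le c(A,x)$ for all $A\in\mathfrak x$, then $(\limsup\mathfrak x)u\le x$.** Take $S=X$, $T=\{t\}$, and
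$$\mu_t(A)=[A\in\mathfrak x],\qquad\lambda(A)=[A\in\mathfrak x]u,\qquad\nu(T)=u.$$
Then (3) holds. Let $f$ be the identity on $S$, with $f(\infty)=x$. Continuity of $g$ gives $\mathfrak x\to g(t)$ and $g(t)u\le x$. Now use (5).

**Step 5: the identity of $X$ is regular.** Fix $\mathfrak x$ and $x$. Take $S=X$ and $T=\{t_B:B\in\mathfrak x\}$. Let $\mathfrak w$ be an ultrafilter on $T$ containing $\{t_B:B\subseteq A\}$ for every $A\in\mathfrak x$. Put
$$\mu_{t_B}(A)=[A\in\mathfrak x]\,c(B,x),\qquad\lambda(A)=c(A,x),\qquad\nu(E)=[E\in\mathfrak w].$$
If $A\in\mathfrak x$, every member of $\mathfrak w$ contains some $t_B$ with $B\subseteq A$. If $A\notin\mathfrak x$, all $\mu_t(A)$ are $\bot$. So (4) holds.

Again let $f$ be the identity on $S$, with $f(\infty)=x$. We have $c(B,x)\le c(A,g(t_B))$ for all $A\in\mathfrak x$. Step 4 gives $(\limsup\mathfrak x)\,c(B,x)\le g(t_B)$. By (5),
$$\bigwedge_{B\in\mathfrak x}(\limsup\mathfrak x)\,c(B,x)\le\limsup_{\mathfrak w}g(t_B)\le x.\tag{6}$$
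By Step 3 and (2), this is regularity. By Lemma 6(a), every continuous map into $X$ is therefore regular.

**Step 6: $c=\sigma$.** Lemma 6(c) gives $c\le\sigma$. Conversely, let $D=\{y:y\succ x\}$. For $y\in D$ we have $\sigma(A,x)\le d(A,y)\le c(A,y)$. Also $k\le c(D,x)$ by Step 2. So (T) gives $\sigma(A,x)\le c(A,x)$. In particular, $X$ is additive.

**Step 7: condition (J).** Let $x=\limsup x_i$. By (2), $\limsup(x_iu_i)\le\limsup(xu_i)$.

For the converse, let $y\succ\limsup(x_iu_i)$, and choose $B_0\in\mathfrak u$ with $x_iu_i\le y$ for all $i\in B_0$. Let $\mathfrak x$ be the image of $\mathfrak u$ under $i\mapsto x_i$. For $A\in\mathfrak x$, the set $B=\{i\in B_0:x_i\in A\}$ belongs to $\mathfrak u$, and $\bigvee_{i\in B}u_i\le c(A,y)$. By (6),
$$\limsup(xu_i)\le\bigwedge_{A\in\mathfrak x}x\,c(A,y)\le y.$$
Take the meet over $y$.

**Step 8: condition (I).** Given a test and $x\in X$, take $S=\{s\}$, $T=I$, $\mu_i(S)=u_i$, $\lambda(S)=\lambda$, and the given $\nu$. The test inequalities give (3). Put $f(s)=x$ and $f(\infty)=x\lambda$. Then $xu_i\le g(i)$, and regularity of $g$ at $\infty$ gives (I). ∎

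**Proof of Theorem 1.** Propositions 7 and 9 give the bijection on objects. We first show that a map $f$ between these spaces is continuous exactly when it preserves filtered meets and satisfies $f(x)u\le f(xu)$.

Let $f$ be continuous. Then $d(x,y)\le d(fx,fy)$, so $f$ is monotone and $f(x)u\le f(xu)$. For filtered $D$ we have
$$k\le c\Big(D,\bigwedge D\Big)\le c\Big(fD,f\big(\bigwedge D\big)\Big).$$
Also $k\le d(\bigwedge fD,y)$ for all $y\in fD$. By (T), $\bigwedge fD\le f(\bigwedge D)$.

Conversely, the two conditions imply $d(x,y)\le d(fx,fy)$. If $y\succ f(x)$, there is $x'\succ x$ with $f(x')\le y$. Hence $\sigma(A,x)\le d(A,x')\le d(fA,y)$, and $f$ is continuous.

Now let a continuous $f$ have a continuous right adjoint $h$. Then $f$ preserves joins. Moreover $xu\le h(fx)u\le h(f(x)u)$, so $f(xu)\le f(x)u$. Thus $f$ is a morphism of op-continuous modules.

Conversely, such a morphism $f$ is continuous. Its right adjoint $h$ preserves meets, and $f(h(y)u)=f(h(y))u\le yu$ gives $h(y)u\le h(yu)$. So $h$ is continuous. ∎

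## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Part 1 is Lemma 5(b).

*Part 3.* The isomorphism follows from Theorem 1, part 1 and Lemma 5(c), since additivity is automatic. Finite lattices are join-continuous and order-compact. Completely distributive lattices are join-continuous, and in them
$$\limsup u_i=\bigvee_\phi\bigwedge_{B\in\mathfrak u}u_{\phi(B)},$$
where $\phi$ ranges over the choice functions on $\mathfrak u$. The image of $\phi$ meets every member of $\mathfrak u$, so it belongs to $\mathfrak u$. Hence $\limsup u_i\le\liminf u_i$. The reverse inequality always holds.

*Part 4.* Here $V$ is op-continuous, hence join-continuous. If it is order-compact, apply part 3. Conversely, if every object of $\mathrm{Act}(V)$ is admissible, then the module $V$ is tame, so $V$ is order-compact.

*Part 2.* Put $u\sim v$ if $xu=xv$ for every element $x$ of every tame module. This relation is compatible with joins and with multiplication on both sides. Let $q:V\to V^\flat=V/{\sim}$ be the quotient quantale.

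Products of tame modules are tame. Choose a witness for each pair $u\not\sim v$ and take the product. This gives a tame module $P$ and an element $e\in P$ with $eu=ev\iff u\sim v$. Hence $V^\flat\cong eV$ as $V$-modules.

The subset $eV$ is closed under joins. It is also closed under filtered meets: if $D\subseteq eV$ is filtered and $a=eu_a$ for $a\in D$, then along $\mathfrak u_D$
$$\bigwedge D=\limsup(eu_a)=e\liminf u_a.$$
So $eV$ is op-continuous and its upper limits are computed as in $P$. Thus $V^\flat$ is a tame $V$-module. Since $q$ preserves joins, it follows that
$$\limsup q(u_i)=q(\liminf u_i)\le\liminf q(u_i)\le\limsup q(u_i).$$
Therefore $V^\flat$ is order-compact and $q$ preserves lower limits.

Consequently, a $V^\flat$-module is tame over $V$ exactly when it is tame over $V^\flat$. In particular, $V^\flat$ is a tame quantale. Every tame $V$-module is a $V^\flat$-module by construction. By Lemma 5(c), the tame $V$-modules are thus the objects of $\mathrm{Act}(V^\flat)$. The stated isomorphisms follow from Theorem 1 and part 1, and from part 3 applied to $V^\flat$. ∎

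**Proof of Theorem 3.** Regard the module $V$ as a separated space with $c(A,v)=d(A,v)$. Suppose $j$ embeds it in a separated injective space $X$, and put $x=j(k)$. Then $d(x,j(v))=v$ for all $v$, and $X$ is tame. If $u\sim v$, then $xu=xv\le j(v)$, so $u\le v$. By symmetry $u=v$. Hence $V=V^\flat$ is tame.

Conversely, let $V$ be tame and let $Z$ be a separated $V$-space. The module $X=V^{2^Z}$ is tame and additive, so $(X,\sigma)$ is injective. Define
$$j:Z\to X,\qquad j(z)=(c(A,z))_{A\subseteq Z}.$$
Each coordinate $k\,c(A,-)$ is regular by the proof of Proposition 7. Regularity is checked coordinatewise, so $j$ is regular and hence continuous.

Let $\chi_A\in X$ have coordinate $k$ at $A$ and $\bot$ elsewhere. Then $d(\chi_A,jz)=c(A,z)$, which is at least $k$ for $z\in A$. By (T), for every $z\in Z$,
$$\sigma(jA,jz)\le d(\chi_A,jz)=c(A,z).$$
So equality holds. As $Z$ is separated, $j$ is an embedding. ∎

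## 6. Proof of Theorem 4

Let $V=[0,1]$ with a continuous t-norm, written as juxtaposition. We use the ordinal sum theorem [KMP]. The idempotents form a closed set, and $uv=\min(u,v)$ whenever an idempotent lies between $u$ and $v$. The closure $[p,q]$ of each complementary interval is called a *summand*, and is isomorphic to the Łukasiewicz or the product t-norm.

A *continuous $[0,1]$-lattice* is a separated complete $[0,1]$-ordered set $L$ for which the supremum map on forward Cauchy weights has a left adjoint [LaZ, YZ]. We first translate this into module language.

The specialisation convention of [YZ] is $L(x,y)=d(y,x)$. With it, separated complete $[0,1]$-ordered sets correspond to modules $X$. A forward Cauchy net $(x_i)$ in $L$ generates the weight
$$\bigvee_i\bigwedge_{j\ge i}d(x_j,-)=d(D,-),\qquad D=\Big\{\bigvee_{j\ge i}x_j\Big\}_i .$$
The set $D$ is filtered. Conversely, every filtered $D$ is itself a forward Cauchy net in $L$, generating $d(D,-)$. The supremum of this weight in $L$ is the meet $\bigwedge D$ in $X$. By the Yoneda lemma, the hom from $d(E,-)$ to $d(D,-)$ is $\bigwedge_{b\in E}d(D,b)$. So $L$ is continuous exactly when the following holds.

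(C) *For each $x\in X$ there is a filtered set $E_x$ such that $\bigwedge_{b\in E_x}d(D,b)=d(\bigwedge D,x)$ for all filtered $D$.*

By Theorem 2(3), statement 1 of Theorem 4 says that every module satisfying (C) belongs to $\mathrm{Act}(V)$.

**2 implies 1.** Assume (C). Taking $D=E_x$ gives $\bigwedge E_x\le x$. Since $V$ is a chain, (C) also gives, for filtered $D$:
$$\text{if }\Big(\bigwedge D\Big)u\le x,\ v<u\text{ and }b\in E_x,\text{ then }av\le b\text{ for some }a\in D.\tag{7}$$
Let $b/v$ be the largest $z$ with $zv\le b$. Taking $u=1$ in (7) shows that $b/v\succ x$ for all $b\in E_x$ and $v<1$. The meet of these elements is $\bigwedge E_x\le x$. So $X$ is op-continuous. Taking $x=(\bigwedge D)u$ in (7) gives
$$\bigwedge_{a\in D}av\le\Big(\bigwedge D\Big)u\qquad(v<u).\tag{8}$$

Fix $x\in X$ and $u<1$, and put $y=\bigwedge_{v>u}xv$. We claim that $y\le xu$. Let $p$ be the largest idempotent with $yp\le xu$. It exists because the idempotents are closed under joins and the action preserves joins.

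Suppose $p<1$. Let $[p,q]$ be the Łukasiewicz summand starting at $p$, and let $p<r<q$. There are three cases.

- If $u\ge q$, then $yr\le xr\le xu$.
- If $p\le u<q$, there is $v>u$ with $vr\le u$. Then $yr\le xvr\le xu$.
- If $u<p$, put $D=\{xv:u<v\le p\}$. Its meet is $y$, and $ap=a$ for all $a\in D$. By (8), $y\le yw$ for every $w>p$. Choose $w>p$ with $wr=p$. Then $yr\le ywr=yp\le xu$.

Taking the join over $r$ gives $yq\le xu$, contrary to the choice of $p$. So $p=1$, and the claim follows.

Thus $u\mapsto xu$ preserves filtered meets. For $u<1$ and filtered $D$, (8) now gives
$$\bigwedge_{a\in D}au\le\bigwedge_{v>u}\Big(\bigwedge D\Big)v=\Big(\bigwedge D\Big)u.$$
The case $u=1$ is trivial. Hence $X\in\mathrm{Act}(V)$.

**1 implies 2.** Suppose an idempotent $p<1$ is not the left endpoint of a Łukasiewicz summand. Then either $p$ starts a product summand, or idempotents accumulate at $p$ from above. In both cases,
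$$u,v>p\implies uv>p.\tag{9}$$
Let $X$ be the chain $[0,1]$ with a new point $p^+$ immediately above $p$. Let $V$ act on $[0,1]$ by the t-norm, and put
$$p^+u=\begin{cases}p^+&u>p,\\ u&u\le p.\end{cases}$$
This action is unital, and by (9) it is monotone and associative. It preserves joins in each variable, because $[0,1]$ is closed under joins in $X$, and a join of reals exceeds $p$ only if one of them does.

Each map $x\mapsto xu$ preserves filtered meets. It suffices to consider reals decreasing strictly to a limit $m$. For $m\ne p$, use continuity of the t-norm and (9). For $m=p$, their meet in $X$ is $p^+$. Their images are constantly $u$ if $u\le p$, and have meet $p^+$ if $u>p$, by (9).

As a complete chain, $X$ is op-continuous. We verify (C) with $E_x=\{b:b\succ x\}$. First,
$$\bigwedge_{b\succ x}d(D,b)\le\bigwedge_{b\succ x}d\Big(\bigwedge D,b\Big)=d\Big(\bigwedge D,x\Big).$$
Conversely, put $u=d(\bigwedge D,x)$. Then $\bigwedge_{a\in D}au\le x$. So every $b\succ x$ lies above some $au$, and $u\le d(D,b)$.

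However, $\bigwedge_{v>p}1\cdot v=p^+\ne 1\cdot p$ in $X$. So $X$ satisfies (C) and does not belong to $\mathrm{Act}(V)$. ∎

## 7. Applications and sharpness

### Probabilistic approach spaces

Let $\&$ be a left-continuous t-norm. Let $\Delta$ be the set of maps $\varphi:[0,\infty]\to[0,1]$ with $\varphi(t)=\sup_{s<t}\varphi(s)$, multiplied by
$$(\varphi\psi)(t)=\sup_{r+s\le t}\varphi(r)\,\&\,\psi(s).$$
This quantale is completely distributive, and its meets are $(\bigwedge D)(t)=\sup_{s<t}\inf_{\varphi\in D}\varphi(s)$; see [HR, LT].

**Corollary 10.** *For every left-continuous t-norm, $\mathrm{Inj}(\Delta)\cong\mathrm{Act}(\Delta)$. Every separated probabilistic approach space embeds in a separated injective one if and only if $\&$ is continuous.*

*Proof.* The first statement is Theorem 2(3). By Theorem 3, it remains to decide when multiplication preserves filtered meets. The functions that are constant on $(0,\infty]$ show that continuity of $\&$ is necessary.

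Suppose $\&$ is continuous. Let $D$ be filtered, let $s<t$, and choose $\varepsilon>0$ with $s+2\varepsilon<t$. Then
$$(\varphi\psi)(s)\le\max_{j\in\mathbb Z,\ 0\le j\le s/\varepsilon}\varphi((j+1)\varepsilon)\,\&\,\psi(s-j\varepsilon).$$
Filtered infima commute with finite maxima and with $\&$. Therefore
$$\inf_{\varphi\in D}(\varphi\psi)(s)\le\max_j\Big(\bigwedge D\Big)((j+2)\varepsilon)\,\&\,\psi(s-j\varepsilon)\le\Big(\Big(\bigwedge D\Big)\psi\Big)(t).$$
Take the supremum over $s<t$. ∎

This computation is an order-theoretic form of the classical continuity of these triangle functions [SS, Chapter 7].

### A discontinuous t-norm

Consider the nilpotent minimum: $uv=\min(u,v)$ if $u+v>1$, and $uv=0$ otherwise. The quotient map $q:V\to V^\flat$ preserves lower limits, hence filtered meets. So
$$q(\tfrac12)=\bigwedge_{v>1/2}q(\tfrac12)q(v)=q(\tfrac12)q(\tfrac12)=q(0).$$
Collapsing $[0,\frac12]$ to a point gives the quantale $([\frac12,1],\min)$, which is a tame $V$-module. It therefore equals $V^\flat$. Thus the nilpotent minimum and the minimum have isomorphic categories $\mathrm{Inj}$, but only the minimum has enough injectives.

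### The literal generalisation of [GH] is false

Let $V$ be the closed subsets of the circle group, ordered by inclusion and multiplied elementwise. It is an op-continuous coframe. By compactness, multiplication preserves filtered intersections. So $V$ is a nontrivial object of $\mathrm{Act}(V)$.

Choose distinct points $g_n$ of the circle and a free ultrafilter on $\mathbb N$. Then $\liminf\{g_n\}=\emptyset$. In a tame module, apply $(*)$ to $x_n=x\{g_n^{-1}\}$ and $u_n=\{g_n\}$. This gives $x=\bot$. Hence the only separated injective $V$-space is a point.

### Additivity cannot be omitted from Theorem 1

Let $W=[0,1]^2$ with coordinatewise Łukasiewicz multiplication, and let $p=(\frac12,\frac12)$. Form $V$ by adding a new top element $k$ and a point $p'$. For $w\in W$, put $w<p'$ iff $w\le p$, and $p'<w$ iff $p<w$.

Let $\rho:V\to W$ fix $W$ and send $p'$ to $p$ and $k$ to $(1,1)$. It preserves all joins and meets, and the inclusion $W\subseteq V$ preserves joins. Make $k$ the unit, and put $uv=\rho(u)\rho(v)$ when $u,v\ne k$. Then $V$ is an integral quantale, and $W$ is a tame $V$-module through $\rho$.

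Take $a=(\frac12,1)$, $b=(1,\frac12)$ and $x=(0,0)$. Then $d(a,x)\vee d(b,x)=p$. Every $y\succ x$ has both coordinates positive, so $d(a,y)\vee d(b,y)>p'$. Hence $\sigma(\{a,b\},x)\ge p'$. The tame module $W$ is not additive.

### Condition (K) cannot be omitted from Theorem 2(1)

Let $M$ be the chain $h<g<1$, regarded as a monoid under $\min$. Form $V$ from the power set $2^M$ by inserting a chain $e_1>e_2>\cdots$ between $\{g\}$ and $\{g,h\}$. Let $\rho:V\to2^M$ fix $2^M$ and send every $e_n$ to $\{g,h\}$. Both $\rho$ and the inclusion $2^M\subseteq V$ preserve joins.

Make $k=\{1\}$ the unit, and put $uv=\rho(u)\rho(v)$ when $u,v\neq k$. This is a quantale. The only nontrivial distributive law concerns $e_n$ times a join that involves both $k$ and some $v\notin\{\emptyset,k\}$. It holds because $h\in e_nv$ and $e_n\vee\{h\}=\{g,h\}$.

Let $X=2^M$, with $V$ acting through $\rho$. Since $X$ is finite, it is op-continuous and additive and satisfies (J). To check (I), take a test and choose $B\in\mathfrak u$ on which $\rho(u_i)$ has a constant value $w$. Put $N=\rho(\nu(B))$. It suffices to show $wN\subseteq\rho(\lambda)$.

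This is clear if $N=\emptyset$, and it follows from the first test inequality if $\rho(\bigwedge_{i\in B}u_i)=w$. In the remaining case, $w=\{g,h\}$, $\bigwedge_{i\in B}u_i=\{g\}$, and $k\vee u_i=M$ for all $i\in B$. The test inequalities then give
$$gN\subseteq\rho(\lambda),\qquad h\in MN\subseteq\rho(\lambda)\cup N.$$
If $h\in N$, then $h=gh\in\rho(\lambda)$. So $h\in\rho(\lambda)$ in either case, and $wN=gN\cup\{h\}\subseteq\rho(\lambda)$.

By Theorem 1, $(X,\sigma)$ is injective. But in $X$ we have $\{1\}e_n=\{g,h\}$ for all $n$, whereas $\{1\}\bigwedge_ne_n=\{g\}$. So $X$ is not in $\mathrm{Act}(V)$, and in particular it is not tame.

## References

- [G] G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott, *Continuous Lattices and Domains*, Cambridge University Press, 2003.
- [GH] G. Gutierres, D. Hofmann, *Approaching metric domains*, arXiv:1103.4744.
- [Ho] D. Hofmann, *Injective spaces via adjunction*, J. Pure Appl. Algebra 215 (2011); arXiv:0804.0326.
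- [HR] D. Hofmann, C. Reis, *Convergence and quantale-enriched categories*, arXiv:1705.08671.
- [KMP] E. P. Klement, R. Mesiar, E. Pap, *Triangular Norms*, Kluwer, 2000.
- [LaZ] H. Lai, D. Zhang, *Completely distributive enriched categories are not always continuous*, Theory Appl. Categ. 35 (2020), 64–88.
- [LiZ] W. Li, D. Zhang, *Scott approach distance on metric spaces*, arXiv:1610.06341.
- [LT] H. Lai, W. Tholen, *A note on the topologicity of quantale-valued topological spaces*, Log. Methods Comput. Sci. 13(3:12) (2017).
- [PT] M. C. Pedicchio, W. Tholen, *Multiplicative structures over sup-lattices*, Arch. Math. (Brno) 25 (1989).
- [Sc] D. Scott, *Continuous lattices*, Lecture Notes in Math. 274, Springer, 1972, 97–136.
- [SS] B. Schweizer, A. Sklar, *Probabilistic Metric Spaces*, North-Holland, 1983.
- [St] I. Stubbe, *Categorical structures enriched in a quantaloid: tensored and cotensored categories*, Theory Appl. Categ. 16 (2006).
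- [YZ] J. Yu, D. Zhang, *Continuous $[0,1]$-lattices and injective $[0,1]$-approach spaces*, arXiv:2102.02939.
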